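\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}

\title[Determinants and the bipolar filtration]{Determinants and the Bipolar Filtration of Topologically Slice Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{\cT_n\}$ be the bipolar filtration of the smooth concordance group of topologically slice knots. Cochran and Horn proved that $\cT_0/\cT_1$ has infinite rank, and that it still does after dividing out the knots of Alexander polynomial one. We give a short proof, for the same examples $K_p$, that uses no correction terms, $\mathrm{spin}^c$ structures or metabolizers. Donaldson's theorem and one application of the genus bound for $\tau$ show that a knot which agrees modulo $\cT_1$ with a nonzero multiple of $K_p$ has determinant divisible by $(2p+1)^2$.
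\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot in $S^3$ may bound a locally flat disk in the $4$-ball without bounding a smooth one. This is among the most concrete forms of the gap between topological and smooth $4$-manifolds, and one would like to know how many such knots there are and how they are organized. This paper gives a short proof of a theorem of Cochran and Horn~\cite{CH} on that question.

Let $\cC$ be the smooth knot concordance group, written additively. Let $\cT\subset\cC$ be the subgroup of \emph{topologically slice} knots, those that bound locally flat disks in $B^4$. From now on manifolds and surfaces are smooth, compact, connected and oriented. Following Cochran, Harvey and Horn~\cite{CHH}, call a knot \emph{$n$-negative} if it bounds a disk $E$ in a $4$-manifold $V$, with $\partial V=S^3$, such that
\begin{itemize}
\item $V$ is simply connected;
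\item $V$ is negative definite;
\item some basis of $H_2(V)$ is represented by disjoint closed surfaces $S_i\subset V-E$, with each $\pi_1(S_i)$ mapping into the $n$th derived subgroup of $\pi_1(V-E)$.
\end{itemize}
Such a $V$ is an \emph{$n$-negaton}. Its intersection form is unimodular, so each $S_i$ has square $-1$. The $n$-negative knots form a submonoid $\cN_n$ of $\cC$, and their mirror images form the monoid $\cP_n=-\cN_n$ of \emph{$n$-positive} knots. The subgroups $\cT_n=\cT\cap\cP_n\cap\cN_n$ make up the \emph{bipolar filtration}
\[ \cdots\subset\cT_2\subset\cT_1\subset\cT_0\subset\cT. \]
The quotient $\cT/\cT_0$ has infinite rank~\cite{CHH}. So does $\cT_n/\cT_{n+1}$, by Cha and Kim~\cite{CK} for $n\geq2$ and by Kim, Kim and Kim~\cite{KKK} for $n=1$. Our subject is the case $n=0$.

\begin{thm}[Cochran--Horn]\label{thm:rank}
The group $\cT_0/\cT_1$ contains a free abelian subgroup of infinite rank.
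\end{thm}

We use the examples of~\cite{CH}. Fix $p\geq1$. Given a knot $J$ and an integer $k$, take an annulus with core $J$ and framing $k$, and plumb onto it a small unknotted annulus with framing $-p$. Call the resulting genus one surface $F(J,k)$ and its boundary $K(J,k)$. Write $U$ for the unknot and $D$ for the untwisted positive Whitehead double of the right-handed trefoil, and set
\[ K_p=K(D,p+1),\qquad R_p=K(U,p+1). \]

Cochran and Horn proved more. By Freedman's theorem~\cite[Theorem 11.7B]{FQ}, the classes of knots with Alexander polynomial one form a subgroup $\Delta$ of $\cT$. Write $\cT_0/\langle\cT_1,\Delta\rangle$ for the image of $\cT_0$ in $\cT/\langle\cT_1,\Delta\rangle$.

\begin{thm}[Cochran--Horn]\label{thm:alex}
The knots $K_p$ with $p\geq3$ lie in $\cT_0$ and span a subgroup of infinite rank in $\cT_0/\langle\cT_1,\Delta\rangle$. Consequently they span subgroups of infinite rank in $\cT_0/\cT_1$ and in $\cT/\Delta$.
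\end{thm}

The restriction $p\geq3$ also appears in their proof, and it is necessary (Remark~\ref{rem:sharp}). That $\cT/\Delta$ has infinite rank was first shown by Hedden, Livingston and Ruberman~\cite{HLR}. We deduce both theorems from a statement about knot determinants.

\begin{thm}\label{thm:det}
Let $p\geq3$ and $n\neq0$. If $B$ is a knot with $nK_p-B\in\cT_1$, then $(2p+1)^2$ divides $\det B$.
\end{thm}

The proof in~\cite{CH} applies the $d$-invariant obstructions of~\cite{CHH} to the double branched cover $\Sigma_p$ of $K_p$. It determines $CFK^\infty(D\#D)$ up to acyclic summands, applies a rational surgery formula, and finds the labels of the $\mathrm{spin}^c$ structures belonging to a metabolizer. The formula of Ni and Wu~\cite{NW} can shorten that calculation, but the obstruction theorems, a surgery formula and the labels are still needed.

None of these is used here. Instead we cap off a negative definite filling of $\Sigma_p$ with a linear chain of $2$-handles and apply Donaldson's theorem. The genus bound for the Ozsv\'ath--Szab\'o invariant $\tau$ forces the chain to span a primitive sublattice, and comparing determinants finishes the proof. Although $\tau$ vanishes on $\cT_0$, it does not vanish on the attaching circle of the first $2$-handle. We take from Floer theory only that genus bound, the additivity and orientation independence of $\tau$, and the value $\tau(D)=1$.

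Several ideas are borrowed. Besides the examples, the blow-up with linking number two in Section~\ref{sec:zero} and the reduction to a single copy of $K_p$ in Section~\ref{sec:proof} come from~\cite{CH}; for the latter see also~\cite[Corollary 2.8]{CHH}. Branched covers of negatons are studied in~\cite{CHH}, and are combined with Donaldson's theorem in~\cite{KMRS}. Owens and Strle~\cite[Lemma 4.5]{OwS} relate primitivity of lattice embeddings to the homology of definite fillings. Greene~\cite{Gre} constrains the lattice embedding of a knot trace by Floer theory, using $d$-invariants. Aceto, Celoria and Park~\cite{ACP} obtain divisibility of determinants from lattice embeddings, for knots concordant to sums of $2$-bridge knots. The step that we believe to be new is Proposition~\ref{prop:fill}, together with its use to prove Theorem~\ref{thm:det}. No result of~\cite{CH} is assumed.

\section{$K_p$ lies in $\cT_0$ and in $\cP_1$}\label{sec:zero}

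Here we place $K_p$ in the filtration by twisting slice knots. A \emph{twist along} an unknot $c$ means a full twist of all strands passing through a disk bounded by $c$. The following construction is standard; compare~\cite[Lemma 3.4]{CL}, \cite[Lemma 2.8]{CT} and~\cite[Proposition 3.3]{CHH}.

\begin{lem}\label{lem:twist}
Let $c$ be an unknot that bounds a surface $S$ in $S^3-K$, and let $K'$ be the result of a right-handed twist of $K$ along $c$.
\begin{enumerate}
\item If $K\in\cN_0$, then $K'\in\cN_0$.
\item If $K\in\cN_1$ and $S$ misses a Seifert surface for $K$, then $K'\in\cN_1$.
\end{enumerate}
The same holds for a left-handed twist with $\cP_n$ in place of $\cN_n$.
\end{lem}

\begin{proof}
Attach a $(-1)$-framed $2$-handle along $c$ to a negaton for $K$. The result is simply connected, and its boundary is a $3$-sphere in which $K$ has become $K'$. The second homology gains one basis element, represented by $S$ together with the core of the handle. This surface has square $-1$ and misses both the disk and the old surfaces, which proves (1). In case (2), every loop on $S$ has linking number zero with $K$, and so lies in the commutator subgroup. The last assertion follows by taking mirror images.
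\end{proof}

\begin{prop}\label{prop:member}
For every $p\geq1$ we have $K_p\in\cT\cap\cP_1$. If $p\geq3$, then also $K_p\in\cN_0$, and hence $K_p\in\cT_0$.
\end{prop}

\begin{proof}
The knots $K(U,0)$ and $R_p$ are slice, because their genus one Seifert surfaces contain nonseparating unknotted curves of framing zero. For $K(U,0)$ take the core $U$. For $R_p$ take the curve that runs once over each annulus and has framing $-p+(p+1)-1=0$.

Keep $F(U,k)$ inside a thin tubular neighborhood $\nu$ of $U$. Then $K_p$ is the satellite of $D$ with pattern $R_p\subset\nu$. Since $D$ has Alexander polynomial one, it is topologically concordant to $U$. So $K_p$ is topologically concordant to $R_p$, and $K_p\in\cT$.

Changing a positive crossing in the clasp unknots $D$. Thus $D$ is obtained from $U$ by making a negative crossing positive. This change can be realized in two ways: by a left-handed twist along a small circle $c_0$ having linking number $0$ with $U$, or by a right-handed twist along a small circle $c_2$ having linking number $2$ with $U$. We take both circles outside $\nu$. The first twist preserves framings, while the second raises them by $2^2=4$.

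The first twist turns $R_p$ into $K_p$. The circle $c_0$ bounds a surface outside $\nu$, and this surface misses $F(U,p+1)$. So $K_p\in\cP_1$ by the mirror of Lemma~\ref{lem:twist}(2).

Now let $p\geq3$. Performing $p-3$ right-handed twists along a meridian of $\nu$, and then one along $c_2$, gives
\[ K(U,0)\ \longrightarrow\ K(U,p-3)\ \longrightarrow\ K(D,p+1)=K_p. \]
Each twisting circle misses the Seifert surface. It therefore has linking number zero with the knot and bounds a surface in its complement. So $K_p\in\cN_0$ by Lemma~\ref{lem:twist}(1).
\end{proof}

\section{Determinants of definite fillings}\label{sec:fill}

This section first gives an obstruction in terms of determinants and then evaluates it on the knots $K_p$.

Let $\Sigma_K$ be the double cover of $S^3$ branched along $K$, so that $|H_1(\Sigma_K)|=\det K$. The \emph{lattice} of a $4$-manifold $W$ is $H_2(W)/\mathrm{torsion}$ with its intersection form, and $\det W$ is the determinant of this lattice. All determinants are taken in absolute value. If $\partial W$ is a rational homology sphere, the exact sequence of the pair $(W,\partial W)$ shows that $\det W$ divides $|H_1(\partial W)|$. If $L\subset M$ are lattices of the same rank, then
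\begin{equation}\label{eq:index}
\det L=[M:L]^2\det M.
\end{equation}

\begin{lem}\label{lem:cover}
Suppose that $K$ is concordant to $A\#B$, where $A\in\cN_1$, $B\in\cN_0$, and $B$ has signature zero. Then $\Sigma_K$ bounds a negative definite $4$-manifold $W$ such that $b_1(W)=0$ and $\det W$ divides $\det B$.
\end{lem}

\begin{proof}
First let $V$ be a $0$-negaton for any knot $J$, with disk $E$. Since $E$ misses a basis of $H_2(V)$, the group $H_1(V-E)$ is infinite cyclic, generated by a meridian $\mu$. So there is a double cover $\wt V$ branched along $E$, with boundary $\Sigma_J$. It satisfies the standard formulas
\begin{equation}\label{eq:cover}
b_1(\wt V)=0,\qquad b_2(\wt V)=2b_2(V),\qquad \sigma(\wt V)=2\sigma(V)+\sigma(J).
\end{equation}
We recall why. The group $\pi_1(V-E)/\langle\!\langle\mu^2\rangle\!\rangle\cong\pi_1(\wt V)\rtimes\Z/2$ has abelianization $\Z/2$. Hence $t-1$ is onto on $H_1(\wt V;\Z/2)$, where $t$ is the deck involution. As $(t-1)^2=0$ modulo $2$, this homology group vanishes. Thus $b_1(\wt V)=b_3(\wt V)=0$, and $\chi(\wt V)=2\chi(V)-1$ gives the second formula. For the third, close up $E$ in $V\cup-B^4$ with a pushed-in Seifert surface. The closed surface is null-homologous, so its double branched cover has signature $2\sigma(V)$ by the $G$-signature theorem. The part over $-B^4$ contributes $-\sigma(J)$; see~\cite{KT}.

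Now choose a $1$-negaton $V_A$ for $A$ and a $0$-negaton $V_B$ for $B$. Each basis surface of $V_A$ has its fundamental group mapping into the commutator subgroup, so it lifts to two disjoint copies in $\wt V_A$. This gives $2b_2(V_A)=b_2(\wt V_A)$ disjoint surfaces of square $-1$. Hence $\wt V_A$ is negative definite with determinant $1$. Since $\sigma(B)=0$, formulas~\eqref{eq:cover} show that $\wt V_B$ is negative definite too, and its determinant divides $\det B$.

Add to the boundary connected sum $V_A\natural V_B$ a collar containing the concordance. This produces a $0$-negaton $V$ for $K$; let $W=\wt V$. Then $W$ contains disjoint copies of $\wt V_A$ and $\wt V_B$. By~\eqref{eq:cover}, $b_1(W)=0$ and the orthogonal sum of their lattices has full rank in the lattice of $W$. The lemma now follows from~\eqref{eq:index}.
\end{proof}

To restrict the possible values of $\det W$ we use the following two results. For $x=\sum x_ie_i$ in the standard lattice $\Z^r$, with orthonormal basis $e_1,\dots,e_r$, write $|x|=\sum|x_i|$.

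\begin{thm}[Donaldson {\cite[Theorem 1]{Don}}]\label{thm:don}
The lattice of a closed positive definite $4$-manifold is isomorphic to $\Z^r$ for some $r$.
\end{thm}

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Theorem 1.1]{OS}}]\label{thm:tau}
Let $Y$ be a negative definite $4$-manifold with $b_1(Y)=0$ and $\partial Y=S^3$. If a knot $J\subset S^3$ bounds a disk in $Y$ with class $x\in H_2(Y,\partial Y)\cong H_2(Y)$, then
\[ 2\tau(J)+|x|+x\cdot x\leq0, \]
where $|x|$ is computed in a diagonalizing basis of the lattice of $Y$.
\end{thm}

We will apply Theorem~\ref{thm:tau} to $D\#D^r$, where $D^r$ is the reverse of $D$. The invariant $\tau$ is additive and independent of string orientation~\cite{OS}, and $\tau(D)=1$ by Livingston~\cite{Liv}. Therefore $\tau(D\#D^r)=2$.

Write $\Sigma_p$ for $\Sigma_{K_p}$. The Akbulut--Kirby construction~\cite{AK} presents the double branched cover of $K(J,k)$ as surgery on $J\#J^r$ with framing $2k$ and on its meridian with framing $-2p$. A slam-dunk~\cite[Section 5.3]{GS} then shows that $\Sigma_p$ is surgery on $D\#D^r$ with coefficient
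\[ 2p+2+\frac1{2p}\;=\;\frac{(2p+1)^2}{2p}\;=\;2p+3-\frac{2p-1}{2p}. \]
In particular $\det K_p=(2p+1)^2$. The negative continued fraction of this coefficient is $[2p+3,2,\dots,2]$, with $2p-1$ twos. Hence $\Sigma_p=\partial X$, where $X$ is obtained from $B^4$ by attaching $2$-handles along the chain in Figure~\ref{fig:chain}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,0)--(3.6,0);
\draw (4.4,0)--(5,0);
\node at (4,0) {$\cdots$};
\foreach \x in {0,1.5,3,5} {\fill (\x,0) circle (2pt);}
\node[above=2pt] at (0,0) {$2p+3$};
\foreach \x in {1.5,3,5} {\node[above=2pt] at (\x,0) {$2$};}
\node[below=2pt] at (0,0) {$v$};
\node[below=2pt] at (1.5,0) {$u_1$};
\node[below=2pt] at (3,0) {$u_2$};
\node[below=2pt] at (5,0) {$u_{2p-1}$};
\end{tikzpicture}
\caption{The handles of $X$ and their framings. The first is attached along $D\#D^r$, and each later one along a meridian of the preceding attaching circle.}
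\label{fig:chain}
\end{figure}

The lattice $L$ of $X$ has a basis $v,u_1,\dots,u_{2p-1}$ in which the only nonzero products are
\[ v\cdot v=2p+3,\qquad v\cdot u_1=1,\qquad u_i\cdot u_i=2,\qquad u_i\cdot u_{i+1}=-1. \]
It is positive definite, with $\det L=(2p+1)^2$.

\begin{prop}\label{prop:fill}
Let $p\geq3$, and let $W$ be a negative definite $4$-manifold with $b_1(W)=0$ and $\partial W=\Sigma_p$. Then $(2p+1)^2$ divides $\det W$.
\end{prop}

\begin{proof}
The closed manifold $Z=X\cup-W$ is positive definite and has $b_1=0$. By Theorem~\ref{thm:don} its lattice is $\Z^r$, and this contains $L$. Remove the interior of the $0$-handle of $X$ from $Z$ and reverse the orientation. The result is negative definite, and its oriented boundary is $\partial B^4$. In it, the core of the first $2$-handle is a disk bounded by $D\#D^r$, with class $\pm v$ and square $-(2p+3)$. Theorem~\ref{thm:tau} gives $4+|v|-(2p+3)\leq0$, that is,
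\begin{equation}\label{eq:short}
|v|\leq2p-1.
\end{equation}

Each $u_i$ has the form $\pm e_j\pm e_k$. Consecutive $u_i$ have odd product, so they share exactly one index. Two nonconsecutive ones are orthogonal, so they share both indices or neither. If they shared both, they would be congruent modulo $2$, and so would have the same neighbors in the chain $u_1,\dots,u_{2p-1}$. That can happen only in a chain of length three, whereas $2p-1\geq5$. After permuting the $e_j$ and changing their signs, we therefore have
\[ u_i=e_i-e_{i+1}\qquad(1\leq i\leq2p-1). \]
The products $v\cdot u_i$ now show that the first $2p$ coordinates of $v$ are
\[ (a+1,\underbrace{a,\dots,a}_{2p-1}) \]
for some integer $a$. If $a\neq0$, then~\eqref{eq:short} forces the $2p-1$ entries $a$ to be $\pm1$ and every other coordinate of $v$ to vanish. This gives $v\cdot v=2p-1$, which is false. So $a=0$.

Projection to the first $2p$ coordinates thus sends $v,u_1,\dots,u_{2p-1}$ to
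\[ e_1,\quad e_1-e_2,\quad\dots,\quad e_{2p-1}-e_{2p}, \]
which is a basis of $\Z^{2p}$. Hence $L$ is \emph{primitive}: it is a direct summand of the abelian group $\Z^r$. The pairing then maps $\Z^r$ onto $L^*=\mathrm{Hom}(L,\Z)$ with kernel $L^\perp$, so $L\oplus L^\perp$ has index $[L^*:L]=\det L$ in $\Z^r$. By~\eqref{eq:index},
\[ \det L^\perp=\det L=(2p+1)^2. \]
Finally, the lattice of $-W$ lies in $L^\perp$, and it has the same rank because $\Sigma_p$ is a rational homology sphere. By~\eqref{eq:index} again, $\det L^\perp$ divides $\det W$.
\end{proof}

\begin{rem}\label{rem:sharp}
The derivation of~\eqref{eq:short} is valid for all $p\geq1$. That inequality says that the coordinates of $v$ satisfy $\sum(v_j^2-|v_j|)\geq4$, which forces $2p+3=v\cdot v\geq8$. So no such $W$ exists when $p$ is $1$ or $2$. Lemma~\ref{lem:cover}, with $A=U$ and $B=K_p$, then shows that $K_1$ and $K_2$ do not lie in $\cT_0$.
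\end{rem}

\section{Proof of Theorems~\ref{thm:rank}, \ref{thm:alex} and~\ref{thm:det}}\label{sec:proof}

We begin with Theorem~\ref{thm:det}. Suppose that $C=nK_p-B$ lies in $\cT_1$. Replacing $(n,B)$ by $(-n,-B)$ does not change $\det B$, so we may take $n>0$. By Proposition~\ref{prop:member}, $B=nK_p-C$ lies in $\cT_0$. In particular $B\in\cN_0$, and $\sigma(B)=0$ because $B$ is topologically slice. The same proposition gives $-K_p\in\cN_1$, so
\[ A=C+(n-1)(-K_p)\in\cN_1. \]
Since $K_p=A+B$ in $\cC$, Lemma~\ref{lem:cover} provides a negative definite $W$ with $\partial W=\Sigma_p$ and $b_1(W)=0$, whose determinant divides $\det B$. By Proposition~\ref{prop:fill} this determinant is a multiple of $(2p+1)^2$. This proves Theorem~\ref{thm:det}.

Now let $I$ be an infinite set of integers $p\geq3$ for which the numbers $2p+1$ are pairwise coprime; for instance, let them be prime. The knots $K_p$ with $p\in I$ lie in $\cT_0$ by Proposition~\ref{prop:member}. Suppose that a finite sum
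\[ T+\sum_{p\in I}n_pK_p \]
lies in $\cT_1$, where $T$ has Alexander polynomial one and $n_q\neq0$ for some $q\in I$. Let $B$ be the connected sum of $-T$ and the knots $-n_pK_p$ with $p\neq q$. Then $n_qK_q-B\in\cT_1$, but
\[ \det B=\prod_{p\neq q}(2p+1)^{2|n_p|} \]
is coprime to $2q+1$. This contradicts Theorem~\ref{thm:det}. Hence the $K_p$ with $p\in I$ are linearly independent modulo $\langle\cT_1,\Delta\rangle$, and so also modulo $\cT_1$ and modulo $\Delta$. Theorems~\ref{thm:rank} and~\ref{thm:alex} follow. \qed

\end{document}
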